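\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\size}[1]{\lVert #1 \rVert}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\Opt}{\textnormal{\textsc{Opt}}}
\newcommand{\Tilt}{\textnormal{\textsc{Tilt}}}
\newcommand{\ToT}{\textnormal{\textsc{Toss-or-Take}}}
\newcommand{\MinI}{\textnormal{\textsc{Min-Index}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Online vertex cover and matching under edge arrivals:\\ regular subgraphs are the only obstacle to beating greedy}
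\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the graph classes on which the greedy ratios, $2$ for online vertex cover and $1/2$ for online matching, can be beaten under edge arrivals. This is possible if and only if, for some~$k$, no graph in the class has a $k$-regular subgraph. The criterion is the same for both problems, and the same for fractional and for randomized integral algorithms. For graphs of arboricity~$\alpha$, we show that the optimal fractional ratios are $2-(\pi^2/8+o(1))/\alpha^2$ and $1/2+(\pi^2/32+o(1))/\alpha^2$, respectively. Earlier algorithms that beat greedy by a constant were confined to forests and graphs of bounded degree.
\end{abstract}

\section{Introduction}

In \emph{online fractional vertex cover with edge arrivals}, the edges of a finite simple graph on a known vertex set~$V$ are presented one by one. An algorithm keeps weights $\vy\colon V\to\mathbb{R}_{\ge0}$ that start at zero, never decrease, and satisfy $y_u+y_v\ge1$ for all edges $uv$ presented so far. It pays $\size{\vy}:=\sum_v y_v$. In the dual problem, \emph{online fractional matching}, an algorithm gives each edge~$e$ a final value $m_e\ge0$ on arrival. The \emph{load} $\ell_v:=\sum_{e\ni v}m_e$ of a vertex may not exceed~$1$, and the profit is $\size{\vm}:=\sum_e m_e$.

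The two problems have the same offline optimum, denoted $\Opt$. A cover is \emph{$\rho$-competitive} if $\size{\vy}\le\rho\cdot\Opt$ after every step, and a matching is \emph{$(1/\rho)$-competitive} if $\size{\vm}\ge\Opt/\rho$ after every step. A guarantee \emph{on a class}~$\G$ has to hold for every graph of~$\G$ and every order of its edges. The edges of any subgraph may come first, so such a guarantee extends to all subgraphs of members of~$\G$.

\paragraph{Integral variants.}
In the \emph{integral} problems, all weights and values are $0$ or~$1$. Here algorithms are randomized and the input is fixed in advance. We compare the expected size of the solution with the size of a minimum vertex cover or a maximum matching. On bipartite graphs both benchmarks equal $\Opt$, and taking expectations turns a randomized algorithm into a deterministic fractional one with the same ratio.

\paragraph{Previous work.}
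A greedy maximal matching and the set of its endpoints give $\rho=2$ for all four problems. No smaller constant is possible, even on bipartite graphs. This was proved for matching by Gamlath, Kapralov, Maggiori, Svensson and Wajc~\cite{GKMSW19}. For vertex cover, it was proved by Tang and Zhang~\cite{TZ26}, who used the blueprints of Assadi, Jiang and Xiang~\cite{AJX26a,AJX26b}. On $n$-vertex graphs, the optimal ratio for fractional matching is $1/2+\Theta(1/n)$~\cite{GKMSW19,Waj26}.

A constant improvement thus needs a restriction on the input, and two restrictions on the graph are known to suffice. The first is bounded degree. For maximum degree~$d$, Buchbinder, Segev and Tkach~\cite{BST19} achieved $\rho=2-2^{1-d}$ for both fractional problems, and Pashkovich and Snow~\cite{PS26} found the optimal fractional matching ratio for $d=3$. The second is acyclicity. On forests, the first bounds were $5/9$ for matching~\cite{BST19} and $11/6$ for fractional vertex cover~\cite{BBD26}. Bienkowski~\cite{Bie26} obtained $\rho=4-\sqrt5$ for both fractional problems. Independently, Bosek, Gutowski, Putra and Zych-Pawlewicz~\cite{BGPZ26} obtained $\rho=7/4$, also for integral matching, and proved it optimal for matching. To our knowledge, no constant $\rho<2$ was known for any of the four problems on planar, or even outerplanar, graphs.

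\paragraph{Our results.}
We characterize all classes on which greedy can be beaten.

\begin{theorem}\label{thm:dichotomy}
For every class $\G$ of graphs, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item There is $k\ge1$ such that no graph in $\G$ has a $k$-regular subgraph.
\item Fractional vertex cover has a $\rho$-competitive algorithm on $\G$ for some $\rho<2$.
\item Fractional matching has a $(1/\rho)$-competitive algorithm on $\G$ for some $\rho<2$.
\item Integral vertex cover has a randomized $\rho$-competitive algorithm on $\G$ for some $\rho<2$.
\item Integral matching has a randomized $(1/\rho)$-competitive algorithm on $\G$ for some $\rho<2$.
\end{enumerate}
Moreover, in each of \textup{(iv)} and \textup{(v)}, a single algorithm works for all classes satisfying \textup{(i)}.
\end{theorem}

Recall that the \emph{arboricity} of a graph is the least number of forests that cover its edges. Condition~(i) holds for all classes of bounded arboricity, such as planar graphs, graphs of bounded treewidth, and graphs excluding a fixed minor. It also holds for some classes of unbounded average degree~\cite{PRS95}. On the other hand, it fails for the class of graphs of girth at least~$g$, however large $g$ is.

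For the fractional problems, we also determine how much can be gained. Forests are the case $\alpha=1$ of the next theorem.

\begin{theorem}\label{thm:arboricity}
On graphs of arboricity at most $\alpha$, the optimal competitive ratios for fractional vertex cover and fractional matching are, as $\alpha\to\infty$,
\[
2-\frac{\pi^2/8+o(1)}{\alpha^2}
\qquad\text{and}\qquad
\frac12+\frac{\pi^2/32+o(1)}{\alpha^2}.
\]
For every $\alpha\ge1$, both problems admit $\rho=2-1/(4\alpha^2+6\alpha)$. In particular, they admit $\rho=2-1/54$ on planar graphs.
\end{theorem}

\begin{theorem}\label{thm:regular}
On graphs without a $k$-regular subgraph, the optimal competitive ratios for fractional vertex cover and fractional matching are $2-\Theta(1/k^2)$ and $1/2+\Theta(1/k^2)$.
\end{theorem}

Our integral algorithms gain less over greedy, namely $2^{-O(\alpha)}$ for arboricity~$\alpha$. We do not know whether an inverse-polynomial gain is possible there.

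\paragraph{Relation to earlier techniques.}
The integral algorithms of Section~\ref{sec:integral} are a modification of Pitt's coin-tossing rule~\cite{Pit85} and an instance of the \MinI{} framework of~\cite{BST19}. The fractional algorithm of Section~\ref{sec:tilt} makes the weight of a vertex a function of its load. This is the primal-dual template used for forests in~\cite{BGPZ26}. Our charge per edge in Section~\ref{sec:constants} extends the credit per component of~\cite{Bie26,BGPZ26}.

In Section~\ref{sec:lower}, the matching instance is a sparse variant of the instance of~\cite{GKMSW19}. The vertex cover instance indexes vertices by strings and reveals a hidden shift one coordinate at a time, as the blueprint constructions of~\cite{AJX26a,AJX26b,TZ26} do. Our contribution there is a choice of edges that gives the best trade-off between ratio and arboricity.

Finally, we use two theorems on regular subgraphs. Logarithms are binary.

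\begin{theorem}[Janzer and Sudakov~\cite{JS23}]\label{thm:js}
For every $k$, there is $C_k$ such that every graph of maximum degree $\Delta\ge3$ and average degree at least $C_k\log\log\Delta$ has a $k$-regular subgraph.
\end{theorem}

\begin{theorem}[Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM24}]\label{thm:cjmm}
For every $\lambda\ge1$, there is $c(\lambda)>0$ such that every graph of average degree $d$ and maximum degree at most $\lambda d$ has a $k$-regular subgraph for each $k\le c(\lambda)\cdot d$.
\end{theorem}

\section{Integral algorithms}\label{sec:integral}

For an integer $K\ge1$, we call a graph \emph{$K$-sparse} if each of its subgraphs $H$ of maximum degree at most $2^K$ has at most $K\cdot|V(H)|/8$ edges. Graphs of arboricity $\alpha$ are $8\alpha$-sparse.

\begin{lemma}\label{lem:sparse}
For every $k$, there is $K$ such that all graphs without a $k$-regular subgraph are $K$-sparse.
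\end{lemma}

\begin{proof}
By Theorem~\ref{thm:js}, a subgraph of maximum degree at most $2^K$ has average degree at most $\max\{2,C_k\log K\}$. This is at most $K/4$ for large~$K$.
\end{proof}

\paragraph{Intuition.}
Both algorithms of this section achieve $\rho=2$ on all graphs. If one of them does not do noticeably better on some input, then we superimpose a bounded number of its runs. This produces a subgraph with bounded degrees and many edges, which a $K$-sparse graph cannot contain. Throughout the section, we fix a step and consider the graph revealed up to that step.

\subsection{Vertex cover}

\begin{definition}
The algorithm $\ToT(K)$ ignores every edge that is already covered. For any other edge, it tosses a fair coin to select an endpoint. The selected endpoint \emph{loses} the toss and joins the cover, and the other endpoint \emph{survives} the toss. A vertex that survives its $K$-th toss is \emph{taken}: it joins the cover at once.
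\end{definition}

\begin{lemma}\label{lem:toss}
$\ToT(K)$ is $2$-competitive on all graphs and $(2-2^{-K-1})$-competitive on $K$-sparse graphs.
\end{lemma}

\begin{proof}
For a vertex $v$, let $p_v$ be the probability that it loses a toss, and let $f_v$ be the probability that it is taken. For $1\le j\le K$, let $q_{v,j}$ be the probability that it is involved in at least $j$ tosses. Each toss is survived with probability $1/2$, whatever happened before. Therefore,
\[
2^{K-j+1}f_v\le q_{v,j}\le2^{1-j}
\qquad\text{and}\qquad
2p_v=\textstyle\sum_{j=1}^K q_{v,j}.
\]
In particular, $2p_v$ is the expected number of tosses involving~$v$, and
\begin{equation}\label{eq:pf}
f_v\le2^{-K},\qquad (2^K-1)\cdot f_v\le p_v\le1-2^{-K}.
\end{equation}

Let $C$ be a minimum vertex cover, let $\tau:=|C|$, and let $I:=V\setminus C$. Every toss involves a vertex of~$C$, and every toss has one loser. Hence, by~\eqref{eq:pf}, the expected cost is at most
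\begin{equation}\label{eq:cost}
\textstyle\sum_{u\in C}(2p_u+f_u)+\sum_{v\in I}f_v\le(2-2^{-K})\cdot\tau+\sum_{v\in I}f_v .
\end{equation}
As $I$ is independent, counting tosses gives $\sum_{v\in I}p_v\le\sum_{u\in C}p_u$. With~\eqref{eq:pf}, this yields $\sum_{v\in I}f_v\le2^{-K}\tau$, and the first claim follows.

Now let the graph be $K$-sparse. Consider $2^K$ independent runs, and let $W$ be the set of vertices of~$I$ that are taken in at least one run. As $2^Kf_v\le1$, every $v\in I$ satisfies
\[
\Pr[v\in W]\ge1-\exp(-2^Kf_v)\ge2^{K-1}f_v .
\]
For each $v\in W$, choose a run in which $v$ is taken, and mark the $K$ edges whose tosses $v$ survived in that run. The other endpoint of a marked edge lies in~$C$ and lost the toss. A vertex loses at most once per run, so the marked edges form a graph on $W\cup C$ of maximum degree at most~$2^K$. Thus, $K|W|\le K(|W|+\tau)/8$, that is, $|W|\le\tau/7$. Consequently,
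\[
\textstyle\sum_{v\in I}f_v\le2^{1-K}\cdot\E|W|\le2^{-K-1}\tau ,
\]
and the second claim follows from~\eqref{eq:cost}.
\end{proof}

\subsection{Matching}

\begin{definition}
The algorithm $\MinI(K)$ simulates matchings $M_1,\dots,M_K$. It puts each arriving edge into the first of them in which both endpoints are free, and discards the edge if there is no such matching. Before the input starts, it draws an index $i$ with probability $p_i:=2^{K-i}/(2^K-1)$. Its output is~$M_i$.
\end{definition}

\begin{lemma}\label{lem:minindex}
$\MinI(K)$ is $1/2$-competitive on all graphs and $(1/2+2^{-K-2})$-competitive on $K$-sparse graphs.
\end{lemma}

\begin{proof}
Let $O$ be a maximum matching, let $U$ be its vertex set, and let $\nu:=|O|$ and $o_i:=|O\cap M_i|$. Every edge of $O$ outside $M_1\cup\dots\cup M_i$ has an endpoint matched in~$M_i$. So $M_i$ matches at least $\nu-\sum_{j<i}o_j+o_i$ vertices of~$U$, and it matches at most
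\[
x_i:=2|M_i|-\nu+\textstyle\sum_{j<i}o_j-o_i
\]
vertices outside~$U$. In particular, $x_i\ge0$. Let $X:=\sum_i(x_i+o_i)$. As $p_j-\sum_{i>j}p_i=p_K$ for every~$j$,
\begin{equation}\label{eq:minindex}
\textstyle2\sum_ip_i|M_i|-\nu=\sum_ip_ix_i+p_K\sum_jo_j\ge2^{-K}X\ge0 .
\end{equation}
This proves the first claim.

The number of edges of $M_i$ inside $U$ is at least
\[
|M_i|-x_i=\textstyle\frac12\bigl(\nu-\sum_{j<i}o_j+o_i-x_i\bigr)\ge(\nu-X)/2 .
\]
The $K$ matchings are disjoint, and their union has maximum degree at most~$K$. In a $K$-sparse graph, we thus have $K(\nu-X)/2\le K\cdot2\nu/8$. Hence $X\ge\nu/2$, and~\eqref{eq:minindex} gives the second claim.
\end{proof}

\section{Algorithm Tilt}\label{sec:tilt}

A \emph{profile} is a smooth function $\psi\colon[0,1]\to\mathbb{R}$ such that $\psi(0)=0$, $\psi(\ell)=\psi(1-\ell)$, and $\psi''<0$ on all of $[0,1]$. By concavity,
\begin{equation}\label{eq:concave}
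\psi(\ell)\ge2\psi(1/2)\cdot\min\{\ell,1-\ell\},\qquad\text{where }\psi(1/2)>0 .
\end{equation}

\paragraph{Intuition.}
If the weight of every vertex equals its load, then the cover is exactly twice as large as the matching. We lower the weight of a vertex of load $\ell$ by $\eta\psi(\ell)$, for a small~$\eta$. An edge of value $x$ then changes the total saving by a gain of order $\eta x^2$ and a loss of order $\eta^2x$. The adversary can cancel the saving only by spreading the matching over edges of value $O(\eta)$, while driving almost all load into saturated vertices. This needs a subgraph whose average and maximum degrees are both of order $1/\eta$.

\begin{definition}
Let $\psi$ be a profile, let $0<\eta<1/\max|\psi'|$, and let $h(\ell):=\ell-\eta\psi(\ell)$. The algorithm $\Tilt(\psi,\eta)$ keeps $y_v=h(\ell_v)$ for every vertex~$v$. When an edge $uv$ arrives, it sets $m_{uv}$ to the least $x\ge0$ such that $h(\ell_u+x)+h(\ell_v+x)\ge1$.
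\end{definition}

The function $h$ increases from $h(0)=0$ to $h(1)=1$. So the required $x$ is found before a load exceeds~$1$, and both $\vy$ and $\vm$ are valid online solutions. If $x>0$, then by minimality the new loads $a$ and $b$ of the endpoints satisfy
\begin{equation}\label{eq:tight}
a+b-1=\eta\cdot(\psi(a)+\psi(b)).
\end{equation}

\paragraph{Notation.}
Let $M:=\size{\vm}$ and $\Psi:=\sum_v\psi(\ell_v)$, and let $S:=\{v:\ell_v\ge1/2\}$. We write $\Delta$ for the change of a quantity caused by one edge. As $\sum_v\ell_v=2M$, weak duality gives
\begin{equation}\label{eq:duality}
M\le\Opt\le\size{\vy}=2M-\eta\Psi .
\end{equation}
Hence, if $\Psi\ge\beta M$ after every step, then both solutions achieve $\rho=2-\eta\beta$.

\subsection{Competitive ratios}

We start with the profile $\psi_0(\ell):=\ell(1-\ell)$.

\begin{lemma}\label{lem:energy}
After every step of $\Tilt(\psi_0,\eta)$, it holds that $\Psi\ge2\sum_em_e^2-\eta M$.
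\end{lemma}

\begin{proof}
Consider an edge of value $x>0$, with new loads $a$ and~$b$. We have $\psi_0(a)-\psi_0(a-x)=x(1-2a+x)$, and~\eqref{eq:tight} gives $a+b-1\le\eta/2$. Thus, $\Delta\Psi=2x(1-a-b+x)\ge2x^2-\eta x$. It remains to sum over all edges.
\end{proof}

\begin{lemma}\label{lem:explicit}
On graphs of arboricity at most $\alpha$, $\Tilt(\psi_0,1/(2\alpha))$ achieves $\rho=2-1/(4\alpha^2+6\alpha)$.
\end{lemma}

\begin{proof}
Rooting the trees of $\alpha$ forests gives an orientation with out-degrees at most~$\alpha$. Let $o_v\le\ell_v$ be the total value of the edges leaving~$v$. Then $\sum_vo_v=M$, and $\sum_em_e^2\ge\sum_vo_v^2/\alpha$ by the Cauchy--Schwarz inequality. Moreover,
\[
o_v(1-o_v)\le\bigl(\ell_v+3\psi_0(\ell_v)\bigr)/4 .
\]
Indeed, if $\ell_v\le1/2$, then the left side is at most $\psi_0(\ell_v)$, and $\psi_0(\ell_v)\le\ell_v$. Otherwise, the right side equals $1/4+(1-\ell_v)(3\ell_v-1)/4\ge1/4$.

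Summing over all vertices yields $\sum_vo_v^2\ge M/2-3\Psi/4$. By Lemma~\ref{lem:energy}, $\alpha\Psi\ge M-3\Psi/2-M/2$. So $\Psi\ge M/(2\alpha+3)$, and we conclude by~\eqref{eq:duality}.
\end{proof}

\begin{lemma}\label{lem:regular}
For every $k$, there is $\eta=\Omega(1/k)$ such that $\Tilt(\psi_0,\eta)$ achieves $\rho=2-\eta^2$ on graphs without a $k$-regular subgraph.
\end{lemma}

\begin{proof}
Let $D:=\max\{2,\lceil8k/c(8)\rceil\}$, where $c(8)$ comes from Theorem~\ref{thm:cjmm}, and let $\eta:=1/(4D)$. By~\eqref{eq:duality}, it suffices to derive a contradiction from $\Psi<\eta M$.

Under this assumption, Lemma~\ref{lem:energy} gives $\sum_em_e^2<\eta M$. So the edges of value above $1/D$ have total value at most $M/4$. A vertex $v\notin S$ has $\ell_v\le2\psi_0(\ell_v)$. So the edges not contained in $S$ have total value at most $2\Psi\le M/4$. The remaining edges have total value at least $M/2$. Taking a maximum-weight cut, we obtain a bipartite graph $B$ on~$S$ whose edges have values at most $1/D$ and total value at least $M/4$.

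The vector $(Dm_e)_{e\in B}$ lies in the polytope given by $0\le z_e\le1$ and $\sum_{e\ni v}z_e\le D$. This polytope is integral, as $B$ is bipartite. Hence, $B$ has a spanning subgraph with maximum degree at most $D$ and at least $DM/4$ edges. As $|S|\le4M$, its average degree is at least $D/8$. By Theorem~\ref{thm:cjmm}, it has a $k$-regular subgraph, a contradiction.
\end{proof}

\subsection{Optimizing constants}\label{sec:constants}

We now fix an arbitrary profile $\psi$ and let the arboricity bound $\alpha$ be large. In this section, the constants hidden in $O(\cdot)$ depend on $\psi$ only.

\paragraph{Parameters.}
Let $\kappa:=-\psi''$, and define
\[
P:=\int_0^1\sqrt{\kappa},\qquad
Q:=\int_0^1\kappa\psi=\int_0^1(\psi')^2,\qquad
\eta:=\frac{P^2}{8Q\alpha},\qquad
\lambda:=\frac{P}{2\alpha}=\frac{4Q}{P}\cdot\eta .
\]
Let $f:=(4Q/P)\sqrt\kappa-\kappa\psi$ and $F(\ell):=\int_0^\ell f$. The function $f$ is smooth and satisfies $f(\ell)=f(1-\ell)$. Furthermore, $F(1)=3Q$ and $2\alpha\lambda^2=4Q\eta$. We analyze $\Tilt(\psi,\eta)$ using the potential
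\[
\Phi:=\Psi-\eta\textstyle\sum_vF(\ell_v).
\]

\begin{lemma}[charge per edge]\label{lem:charge}
An edge of value $x$ satisfies both $\Delta\Phi\ge-O(\eta x)$ and $\Delta\Phi\ge-\lambda^2-O(\eta^2x)$.
\end{lemma}

\begin{proof}
We may assume $x>0$. Let $a$ and $b$ be the new loads, and let $s:=a+b-1$. By~\eqref{eq:tight}, $0\le s=O(\eta)$. Thus $\psi(b)=\psi(a-s)=\psi(a)+O(\eta)$, and using~\eqref{eq:tight} again, $s=2\eta\psi(a)+O(\eta^2)$. By the symmetry of $\psi$ and the mean value theorem,
\begin{equation}\label{eq:dpsi}
\Delta\Psi=\int_0^x\bigl(\psi'(a-t)-\psi'(a-s+t)\bigr)\,dt=\int_0^x\kappa(\zeta_t)\cdot(2t-s)\,dt ,
\end{equation}
where $\zeta_t$ lies between $a-t$ and $a-s+t$. As $\kappa$ and $f$ are bounded, $\Delta\Phi\ge(\min\kappa)\cdot x^2-O(\eta x)$. This proves the first bound. It also shows that $\Delta\Phi\ge0$ unless $x=O(\eta)$.

For the second bound, we may therefore assume $x=O(\eta)$. Then $\kappa(\zeta_t)=\kappa(a)+O(\eta)$, and both $f(a-t)$ and $f(b-t)=f(a-s+t)$ equal $f(a)+O(\eta)$. Hence,
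\begin{align*}
\Delta\Phi
&=\kappa(a)\bigl(x^2-2\eta\psi(a)x\bigr)-2\eta f(a)x+O(\eta^2x) &&\text{(by~\eqref{eq:dpsi})}\\
&=\kappa(a)x^2-2\lambda\sqrt{\kappa(a)}\,x+O(\eta^2x) &&\text{(by the definition of $f$)}\\
&\ge-\lambda^2-O(\eta^2x). &&\text{(by completing the square)}\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:profile}
On graphs of arboricity at most $\alpha$, $\Tilt(\psi,\eta)$ achieves $\rho=2-P^4/(32Q\alpha^2)+O(1/\alpha^3)$.
\end{lemma}

\begin{proof}
We have $2Q\eta^2=P^4/(32Q\alpha^2)$. By~\eqref{eq:duality}, it suffices to show that $\Psi\ge2Q\eta M-O(\eta^2M)$, and so we may assume $\Psi\le2Q\eta M$. Then~\eqref{eq:concave} gives
\begin{equation}\label{eq:saturated}
\textstyle\sum_{v\notin S}\ell_v+\sum_{v\in S}(1-\ell_v)=O(\eta M).
\end{equation}
It follows that $|S|=2M+O(\eta M)$ and $\sum_vF(\ell_v)=F(1)\cdot|S|+O(\eta M)=6QM+O(\eta M)$.

By~\eqref{eq:saturated}, the edges not contained in $S$ have total value $O(\eta M)$. We apply the first bound of Lemma~\ref{lem:charge} to them, and the second bound to the at most $\alpha|S|$ edges inside~$S$. This gives
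\begin{align*}
\Psi
&=\Phi+6Q\eta M+O(\eta^2M)\\
&\ge-\lambda^2\alpha|S|+6Q\eta M-O(\eta^2M) &&\text{(as $\Phi=0$ initially)}\\
&\ge2Q\eta M-O(\eta^2M). &&\text{(as $2\alpha\lambda^2=4Q\eta$)}\qedhere
\end{align*}
\end{proof}

It remains to make $P^4/Q$ large. The choice below comes from the extremal function of Carlson's integral inequality, but we do not need the inequality itself.

\begin{lemma}\label{lem:carlson}
There are profiles for which $P^4/Q$ is arbitrarily close to $4\pi^2$.
\end{lemma}

\begin{proof}
For $L>0$, let $I:=\int_{-L}^L(1+u^2)^{-2}\,du$. Let $t\colon[0,1]\to[-L,L]$ be the inverse of the map $t\mapsto I^{-1}\int_{-L}^t(1+u^2)^{-2}\,du$, and let $\psi(\ell):=-\int_0^\ell t$. As $t(1-\ell)=-t(\ell)$ and $\kappa=t'=I(1+t^2)^2>0$, this is a profile. Changing the variable from $\ell$ to $t$, we get
\[
P=\frac1{\sqrt I}\int_{-L}^L\frac{dt}{1+t^2}
\qquad\text{and}\qquad
Q=\frac1I\int_{-L}^L\frac{t^2\,dt}{(1+t^2)^2}.
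\]
As $L\to\infty$, we have $I\to\pi/2$, $P^2\to2\pi$ and $Q\to1$.
\end{proof}

Lemmas~\ref{lem:profile} and~\ref{lem:carlson} together give the following bound.

\begin{corollary}\label{cor:upper}
For every $\gamma<\pi^2/8$ and all sufficiently large $\alpha$, both fractional problems admit $\rho=2-\gamma/\alpha^2$ on graphs of arboricity at most~$\alpha$.
\end{corollary}

\section{Lower bounds}\label{sec:lower}

We first show that the constant $\pi^2/8$ cannot be improved. In Section~\ref{sec:embedding}, we then move the hard instances into an arbitrary regular graph of large degree.

\begin{theorem}\label{thm:lower}
Let $\gamma>\pi^2/8$, and let $\alpha$ be sufficiently large. For each of the two fractional problems, there is a finite vertex set on which no algorithm achieves $\rho=2-\gamma/\alpha^2$ for all bipartite inputs of arboricity at most~$\alpha$.
\end{theorem}

The instances depend on a rational $\eps\in(0,1/4)$, and $o(\cdot)$ refers to $\eps\to0$. We postpone the proof of the next lemma to Section~\ref{sec:lb-matching} for matching, and to Sections~\ref{sec:lb-cover} and~\ref{sec:lb-dual} for vertex cover.

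\begin{lemma}\label{lem:hard}
For each of the two fractional problems and each $\eps$, there is a finite family of bipartite inputs on a common vertex set, of arboricity at most $(\pi/4+o(1))/\sqrt\eps$, on which every algorithm has $\rho\ge2-(2+o(1))\cdot\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a rational $\gamma'$ with $\pi^2/16<\gamma'<\gamma/2$, and apply Lemma~\ref{lem:hard} with $\eps:=\gamma'/\alpha^2$. For large~$\alpha$, the arboricity is at most $\alpha$ and $\rho>2-\gamma/\alpha^2$.
\end{proof}

To bound the arboricity of a graph by $d$, we give an acyclic orientation with out-degrees at most~$d$. Then, for each $j\le d$, the $j$-th outgoing edges of all vertices form a forest.

\paragraph{Parameters.}
Both instances use the same rational numbers $0=w_0<w_1<\dots<w_R=1$. Starting from $w_0:=0$, we set
\[
w_{r+1}:=\min\Bigl\{\frac13,\ \frac{w_r+2\eps}{1-2w_r}\Bigr\}
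\]
until we obtain $w_{R-1}=1/3$, and we finish with $w_R:=1$. For all $0\le r<R$, including the last step,
\begin{equation}\label{eq:gap}
w_{r+1}-w_r\le2\eps+2w_rw_{r+1}.
\end{equation}
We call such an index $r$ \emph{narrow} if $w_{r+1}\le\eps^{2/5}$, and \emph{wide} otherwise.

\begin{lemma}\label{lem:ladder}
It holds that $R\le(\pi/4+o(1))/\sqrt\eps$, and there are $o(1/\sqrt\eps)$ wide indices. Moreover, if $0\le r<R$, $\sigma\ge1$ and $\sigma w_r<1$, then
\begin{equation}\label{eq:ladder}
\frac1{1-\sigma w_r}+\frac1{1+\sigma w_{r+1}}\ge2(1-\sigma\eps).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta:=\arctan(2\sqrt\eps)$. By induction and the addition formula for the tangent, $w_r=\sqrt\eps\tan(r\theta)$ and $r\theta<\pi/2$ as long as $w_r<1/3$. (The angle stays below $\pi/2$ because $\tan(r\theta)\tan\theta=2w_r<1$.) Hence, $R\le2+\pi/(2\theta)$. If $r\le R-3$ is wide, then $\tan((r+1)\theta)>\eps^{-1/10}$, and so $(r+1)\theta>\pi/2-\eps^{1/10}$. Hence, at most $3+\eps^{1/10}/\theta$ indices are wide.

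Let $a:=\sigma w_r$, $b:=\sigma w_{r+1}$ and $D:=b-a-2ab$. By~\eqref{eq:gap} and $\sigma\ge1$, we have $D\le2\sigma\eps$. The left side of~\eqref{eq:ladder} equals $2-D/((1-a)(1+b))$. This is at least~$2$ if $D\le0$. Otherwise, it is at least $2-D$, since $(1-a)(1+b)=1+D+ab\ge1$.
\end{proof}

\subsection{Matching}\label{sec:lb-matching}

\paragraph{Intuition.}
In round $t$, we would like to match the indices $t,t-1,t-2,\dots$ with $t+1,t+2,t+3,\dots$. This would give each vertex a new partner in every round. Instead, we reverse only the order of $R$ blocks, and we match corresponding blocks by a translation. A vertex then keeps its partner for many rounds.

\paragraph{The instance.}
Let $\delta:=1/\lceil\eps^{-1/4}\rceil$ and $\eps':=(1+\delta)\eps$. For a large integer $J$, define the \emph{scales} $T_j:=(1+\delta)^jT_0$ for $0\le j\le J$, where $T_0\ge1$ is chosen so that all numbers $w_rT_j$ are integers. The vertices are $u_i$ and $v_i$ for $1\le i\le2T_J$.

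The input consists of rounds $t=T_0+1,\dots,T_J$. In round $t$, let $T$ be the least scale with $T\ge t$, so that $\sigma:=T/t\in[1,1+\delta]$. For each $i\le t$, take the index $r$ with $w_rT\le t-i<w_{r+1}T$, and let
\[
j:=i+(w_r+w_{r+1})\cdot T .
\]
We reveal the edges $u_iv_j$ and $v_iu_j$, unless they have been revealed before. Observe that
\begin{equation}\label{eq:block}
w_rT<j-t\le w_{r+1}T .
\end{equation}
So the map $i\mapsto j$ is injective and its values exceed~$t$. Hence, $\Opt\ge2t$ after round~$t$.

\begin{proof}[Proof of Lemma~\ref{lem:hard} for matching]
Orient each edge from the larger index to the smaller one. A vertex of index $j$ gets an outgoing edge only in rounds with $t<j\le2T$. In these rounds $j/2\le T\le(1+\delta)j$, which leaves $O(1/\delta)$ scales. The head of the edge is determined by the pair $(r,T)$. As $t$ grows, $T$ does not decrease, and by~\eqref{eq:block}, $r$ does not increase. So all out-degrees are at most $R+O(1/\delta)\le(\pi/4+o(1))/\sqrt\eps$.

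Give $u_i$ and $v_i$ the price $\phi_i:=\min\{1/i,2/T_0\}$. For an edge of round $t$, we have $i\le t(1-\sigma w_r)$ and $j\le t(1+\sigma w_{r+1})$. By~\eqref{eq:ladder}, $1/i+1/j\ge2(1-\eps')/t$. As $t>T_0$, also
\begin{equation}\label{eq:prices}
\phi_i+\phi_j\ge2(1-\eps')/t .
\end{equation}
Let $\Lambda:=\ln(T_J/T_0)$. Let $X_t$ be the profit of a $(1/\rho)$-competitive algorithm after round $t$, with $X_{T_0}=0$. Then,
\begin{align*}
2(\Lambda+3)
&\ge2\textstyle\sum_i\phi_i\\
&\ge2(1-\eps')\textstyle\sum_t(X_t-X_{t-1})/t &&\text{(by~\eqref{eq:prices}, as loads are at most $1$)}\\
&\ge2(1-\eps')\textstyle\sum_tX_t/(t(t+1)) &&\text{(by summation by parts)}\\
&\ge4(1-\eps')(\Lambda-2)/\rho . &&\text{(as $X_t\ge2t/\rho$)}
\end{align*}
Choosing $J$ so that $\Lambda\ge\eps^{-2}$ gives $\rho\ge2-(2+o(1))\cdot\eps$.
\end{proof}

\subsection{Vertex cover}\label{sec:lb-cover}

\paragraph{Intuition.}
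Every vertex has a height in $[0,1]$ that follows a random walk. We join two vertices only if their heights sum to at least~$1$ and their future steps are opposite. The heights thus always form a fractional cover, and the steps do not change its expected cost. The algorithm, in contrast, cannot lower the weight of a vertex whose height has dropped. To keep the graph sparse, a vertex gets new edges only when it first reaches one of $2R$ levels.

\paragraph{Notation.}
Let $w_{-r}:=-w_r$ and $z_r:=1-w_r$, so that $2=z_{-R}>\dots>z_0=1>\dots>z_R=0$. Let $c:=1/(2(1-\eps))$. For each \emph{level} $r\in\{-R,\dots,R-1\}$, define
\[
p_r:=c/z_r,\qquad g_r:=z_r-z_{r+1},\qquad\bar r:=-r-1 .
\]
The numbers $p_r$ increase from $c/2$ to $3c/2<1$. We have $g_{\bar r}=g_r$, and~\eqref{eq:ladder} with $\sigma=1$ gives
\begin{equation}\label{eq:complement}
p_r+p_{\bar r}\ge1 .
\end{equation}
Let $q$ be a common denominator of all $p_r$. Consider the symmetric random walk with steps $\pm1/q$ that starts at $p_{-R}$ and stops on hitting $0$ or~$1$. Let $H_r$ be the number of steps until it first visits~$p_r$, possibly infinite. From a position $p\le p_r$, the walk visits $p_r$ with probability $p/p_r$. Therefore $\Pr[H_r<\infty]=z_r/2$, and by the strong Markov property,
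\begin{equation}\label{eq:hitting}
\Pr[H_r<t]\le(z_r/z_{\bar r})\cdot\Pr[H_{\bar r}<t]\qquad\text{for all $r\ge0$ and all $t$.}
\end{equation}

\paragraph{The instance.}
There are $N$ rounds, for a large $N$, and independent uniform signs $Z_1,\dots,Z_N$. The vertices are the triples $(s,b,\omega)$ with a \emph{side} $s\in\{\pm1\}$, a \emph{birth round} $b\in\{1,\dots,N\}$, and a string $\omega\in\{\pm1\}^N$. In round $b$, such a vertex gets the \emph{height} $p_{-R}$. At the start of each later round $t$, its height changes by $s\omega_tZ_t/q$, unless it is already $0$ or~$1$. The vertex \emph{reaches level $r$} in the first round in which its height is~$p_r$.

Fix a round $t$, a side $s$, a suffix $(\omega_{t+1},\dots,\omega_N)$, and a level $r\ge0$. Among the vertices with this suffix, let $A$ be the set of those on side $s$ that reach level $r$ in round~$t$. Let $B$ be the set of those on side $-s$ that reach level $\bar r$ in round~$t$. Whatever the signs are, a uniform prefix $(\omega_1,\dots,\omega_t)$ produces uniform steps. So birth round $b\le t$ contributes exactly $2^t\Pr[H_r=t-b]$ vertices to~$A$, and similarly for~$B$. With~\eqref{eq:hitting}, this gives
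\begin{equation}\label{eq:sizes}
|A|=2^t\Pr[H_r<t],\qquad|B|=2^t\Pr[H_{\bar r}<t],\qquad|A|\le(z_r/z_{\bar r})\cdot|B|\le|B| .
\end{equation}

In round $t$, we reveal the following edges for every such pair $(A,B)$ with $A\neq\emptyset$. For the analysis, each edge $e$ also gets a \emph{mass}~$\mu_e$.
\begin{description}[itemsep=2pt]
\item[$r$ is narrow.] We match $A$ into $B$ by a fresh, uniformly random injection. Each edge has mass $g_r/z_r$.
\item[$r$ is wide.] We cut $[0,1]$ into equal intervals indexed by $A$, and also into equal intervals indexed by~$B$. We join a vertex of $A$ and a vertex of $B$ if their intervals overlap in a length $x>0$. This edge has mass $x\cdot|A|\cdot g_r/z_r$.
\end{description}
In both cases, each vertex of $A$ receives mass exactly $g_r/z_r$. All edges join opposite sides, so the graph is bipartite. After an edge is revealed, its endpoints make opposite steps until one of them stops. They never reach new levels in the same round again, so no edge is repeated.

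\begin{lemma}\label{lem:instance}
The graph always has arboricity at most $(\pi/4+o(1))/\sqrt\eps$, and $\E[\Opt]\le cN2^N$.
\end{lemma}

\begin{proof}
Orient the edges from $B$ to $A$. When an edge is revealed, its head has reached level~$0$ and its tail has not. So the round of reaching level~$0$ (infinite if there is none) decreases along each edge, and the orientation is acyclic. A vertex lies in a set $B$ at most once for each $r\ge0$. As $|A|\le|B|$, it then gets at most one edge if $r$ is narrow, and at most two if $r$ is wide. The first claim now follows from Lemma~\ref{lem:ladder}.

By~\eqref{eq:complement}, the heights of the endpoints of a new edge sum to at least~$1$. This sum is preserved until one endpoint stops. At that moment, one of the two heights equals~$1$, and it stays so. Hence, the final heights form a fractional cover. Each of the $2N2^N$ heights is a martingale that starts at $c/2$, which proves the second claim.
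\end{proof}

\subsection{Dual feasibility}\label{sec:lb-dual}

The masses do not form a fractional matching. However, since weights never decrease, it is enough to bound the expected mass that a vertex has yet to receive. Let $\mu_t(v)$ be the mass that $v$ receives in round~$t$, and let $\F_t$ denote the random choices of rounds $1,\dots,t$. Let $\xi:=12\eps^{6/5}$.

\begin{lemma}\label{lem:future}
For every vertex $v$ and every round $t$, it holds that $\E\bigl[\sum_{t'\ge t}\mu_{t'}(v)\bigm|\F_t\bigr]\le1+\xi$.
\end{lemma}

\begin{proof}
We first consider a single round in which $v$ reaches a level~$j$. We claim that $v$ receives mass at most $g_j/z_j$ in expectation over the injections of this round, and always at most $g_j/z_j+\xi$. This is clear for $j\ge0$, so let $j=\bar r$ with $r\ge0$. By~\eqref{eq:sizes}, the expected mass is $(|A|/|B|)\cdot g_r/z_r\le g_{\bar r}/z_{\bar r}$. If $r$ is wide, then the mass equals its expectation. If $r$ is narrow, then the mass is at most $g_r/z_r$, and~\eqref{eq:gap} gives
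\[
\frac{g_r}{z_r}-\frac{g_{\bar r}}{z_{\bar r}}=g_r\cdot\frac{w_r+w_{r+1}}{z_rz_{\bar r}}\le4\eps^{4/5}\cdot3\eps^{2/5}=\xi .
\]
This proves the claim. In rounds in which $v$ reaches no level, it receives no mass.

Now condition on $\F_t$. Let $r$ be the lowest level that $v$ has not reached before round~$t$. If there is no such level, then $v$ receives no more mass. Otherwise, either $v$ is not yet born, or its height in round $t$ is at most~$p_r$. Its later steps are uniform and independent of~$\F_t$. So it reaches a level $j\ge r$ with conditional probability at most $p_r/p_j=z_j/z_r$. We apply the worst-case part of the claim to round~$t$, and the expectation part to all later rounds. The conditional expectation is thus at most
\[
\xi+\sum_{j=r}^{R-1}\frac{z_j}{z_r}\cdot\frac{g_j}{z_j}=\xi+\frac{z_r-z_R}{z_r}=1+\xi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard} for vertex cover]
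By~\eqref{eq:sizes}, the total mass is not random, and
\[
\frac1{N2^N}\sum_e\mu_e=\frac2N\sum_{t=1}^N\sum_{r=0}^{R-1}\Pr[H_r<t]\cdot\frac{g_r}{z_r}\;\xrightarrow{N\to\infty}\;\sum_{r=0}^{R-1}g_r=1 .
\]
Fix $N$ for which this quantity is at least $1-\eps^2$. Let $\vy^t$ be the cover of a deterministic $\rho$-competitive algorithm after round~$t$, with $\vy^0=\mathbf{0}$. The increments $y^t_v-y^{t-1}_v$ are non-negative and determined by~$\F_t$. Thus,
\begin{align*}
(1-\eps^2)N2^N
&\le\E\bigl[\textstyle\sum_{v,t}\mu_t(v)\cdot y^t_v\bigr] &&\text{(as $\vy^t$ covers round $t$)}\\
&=\E\bigl[\textstyle\sum_{v,t}(y^t_v-y^{t-1}_v)\sum_{t'\ge t}\mu_{t'}(v)\bigr]\\
&\le(1+\xi)\cdot\E\size{\vy^N} &&\text{(by Lemma~\ref{lem:future})}\\
&\le(1+\xi)\cdot\rho\cdot cN2^N . &&\text{(by Lemma~\ref{lem:instance})}
\end{align*}
As $1/c=2(1-\eps)$ and $\xi=o(\eps)$, we obtain $\rho\ge2-(2+o(1))\cdot\eps$. The arboricity is bounded in Lemma~\ref{lem:instance}.
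\end{proof}

\subsection{Embedding into regular graphs}\label{sec:embedding}

A regular graph of large degree need not contain our instances, as it may have no short cycles. It does contain an approximate lift of each of them, and this suffices.

\begin{lemma}\label{lem:lift}
Fix $n\ge2$ and $\vartheta\in(0,1)$, and let $H$ be a $d$-regular graph, where $d$ is sufficiently large. Then there are a number $q>0$ and disjoint sets $V_1,\dots,V_n\subseteq V(H)$ of size at most $q$ such that, for all $i\ne j$, the graph $H$ has a matching $M_{ij}$ of size at least $\vartheta q$ between $V_i$ and~$V_j$.
\end{lemma}

\begin{proof}
Let $N:=|V(H)|>d$, $\delta:=(1-\vartheta)/6$ and $q:=(1+\delta)N/n$. Put each vertex into one of the $n$ sets, uniformly and independently. A vertex is \emph{good} if it has $(1\pm\delta)d/n$ neighbors in every set. By Chebyshev's inequality, a vertex fails to be good with probability at most $n^2/(\delta^2d)$. The same bound applies to the event that some set does not have size $(1\pm\delta)N/n$. So for large $d$, Markov's inequality yields a partition in which all sets have such a size and at most $\delta N/n^2$ vertices are not good.

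The number of edges between good vertices of $V_i$ and good vertices of $V_j$ is then at least
\[
(1-2\delta)\frac Nn\cdot(1-\delta)\frac dn-\frac{\delta N}{n^2}\cdot d\ge(1-4\delta)\frac{Nd}{n^2}.
\]
These edges form a bipartite graph of maximum degree at most $(1+\delta)d/n$. By K\H{o}nig's edge coloring theorem, it has a matching of size at least $q(1-4\delta)/(1+\delta)^2\ge\vartheta q$.
\end{proof}

\begin{lemma}\label{lem:embedding}
For every $\rho<2$, there is $d_0$ with the following property. If $H$ is $d$-regular and $d\ge d_0$, then no algorithm for any of the four problems achieves $\rho$ on all bipartite subgraphs of $H$, even if it knows~$H$.
\end{lemma}

\begin{proof}
Choose $\vartheta\in(\rho/2,1)$. By Theorem~\ref{thm:lower}, there is $n$ such that neither fractional problem admits the ratio $\rho/\vartheta$ on bipartite graphs with vertex set $\{1,\dots,n\}$. We apply Lemma~\ref{lem:lift} with these $n$ and~$\vartheta$.

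Suppose that an algorithm achieves $\rho$ on the bipartite subgraphs of~$H$. By taking expectations, we may assume that it is deterministic and fractional. We use it to serve a bipartite input $G$ on $\{1,\dots,n\}$. When an edge $ij$ arrives, we feed it the edges of~$M_{ij}$. The resulting graph $\hat G$ is bipartite. Lifting a maximum matching and a minimum cover of $G$ shows that
\[
\vartheta q\cdot\Opt(G)\le\Opt(\hat G)\le q\cdot\Opt(G).
\]
For vertex cover, we give vertex $i$ the weight $\sum_{v\in V_i}y_v/(\vartheta q)$. These weights never decrease, and they cover $ij$ because $|M_{ij}|\ge\vartheta q$. For matching, we give edge $ij$ the value $\sum_{e\in M_{ij}}m_e/q$. All loads are at most~$1$ because $|V_i|\le q$. In both cases we achieve the ratio $\rho/\vartheta$ on~$G$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
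If (i) fails, then graphs of $\G$ have regular subgraphs of arbitrarily large degree, and Lemma~\ref{lem:embedding} rules out each of (ii)--(v). If (i) holds, then (ii) and (iii) follow from Lemma~\ref{lem:regular}, while (iv) and (v) follow from Lemmas~\ref{lem:sparse}, \ref{lem:toss} and~\ref{lem:minindex}.

For the last claim, draw $K\ge1$ with probability $2^{-K}$, and run $\ToT(K)$ or $\MinI(K)$. Every value of $K$ achieves $\rho=2$ on all graphs. On a class satisfying~(i), some fixed value of $K$ achieves $\rho<2$, and hence so does the mixture.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arboricity}]
By Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower}, the optimal $\rho$ is $2-(\pi^2/8+o(1))/\alpha^2$ for both problems. Its reciprocal is $1/2+(\pi^2/32+o(1))/\alpha^2$. The explicit bound is Lemma~\ref{lem:explicit}, and planar graphs have arboricity at most~$3$.
\end{proof}

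\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Lemma~\ref{lem:regular} gives $\rho=2-\Omega(1/k^2)$. In a graph of arboricity at most $\lfloor k/2\rfloor$, every subgraph has average degree below~$k$, so none is $k$-regular. Thus, Theorem~\ref{thm:lower} gives $\rho\ge2-O(1/k^2)$ for both problems.
\end{proof}

\end{document}
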